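\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\emptyset}{\varnothing}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[The Dichotomy for Semilinear Expansions of Addition]{A Short Proof of the Dichotomy for Semilinear Expansions of Addition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
A relation over the rationals or the reals is semilinear if it is a Boolean combination of half-spaces with rational coefficients. Jonsson and Thapper proved that the constraint satisfaction problem (CSP) of a finite set of semilinear relations containing $R_+=\{(x,y,z)\mid x+y=z\}$ is in P or NP-complete. We give a short, self-contained proof. All non-trivial tractable cases are handled by one algorithm, which collects those inequalities of the input that are forced by a single constraint. All hard cases are handled by one gadget. The only external tools are Fourier--Motzkin elimination, the tractability of linear programming, and the hardness of Not-All-Equal 3SAT. In particular, the earlier theorem on essentially convex relations is a consequence of the proof and not an ingredient.
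\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be $\Q$ or $\R$. A subset of $X^k$ is \emph{semilinear} if it is the union of finitely many solution sets of finite systems of strict and non-strict linear inequalities with rational coefficients. Every finite set $\Gamma$ of such relations gives rise to a \emph{constraint satisfaction problem} CSP$(\Gamma)$, which asks whether a given conjunction of constraints from $\Gamma$ can be satisfied. The basic example is linear programming feasibility, which corresponds to the relations $R_+=\{(x,y,z)\mid x+y=z\}$, $\leq$, and $\{1\}$.

Call a relation \emph{essentially convex} if it omits only finitely many points from each line segment whose endpoints it contains. This notion determines the complexity of the expansions of linear programming.

\begin{theorem}[Bodirsky, Jonsson, and von Oertzen~\cite{BJO}]\label{thm:bjo}
Suppose that a finite set $\Gamma$ of semilinear relations includes $R_+$, $\leq$, and $\{1\}$. If all members of $\Gamma$ are essentially convex, then CSP$(\Gamma)$ is in P. If not, it is NP-complete.
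\end{theorem}

The same authors classified the first-order expansions of $\{R_+\}$~\cite{Horn}. The subject of this article is the following common generalisation of the two dichotomies.

\begin{theorem}[Jonsson and Thapper~\cite{JT}]\label{thm:main}
For every finite set $\Gamma$ of semilinear relations over $\Q$ or $\R$ with $R_+\in\Gamma$, the problem CSP$(\Gamma)$ is in P or is NP-complete.
\end{theorem}

Later work has treated semialgebraic and o-minimal relations~\cite{JT2} and an analogue over the integers~\cite{BMMM}, but we know of no proof of Theorem~\ref{thm:main} other than the original one. That proof needs two algorithms. The first computes affine hulls, and is justified by an induction on dimension and a bound on the size of the computed subspaces. The second is the algorithm behind Theorem~\ref{thm:bjo}, which rests on a description of essentially convex relations by Horn formulas. Before it can be applied, the language must be made essentially convex. This takes a structure theorem, proved by induction over simplices, and a modification of the lower-dimensional holes in the relations.

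We replace all of this by one rule. Keep a polyhedron $P$ that contains every solution. If an inequality occurring in the input, or its reverse, holds on the part of $P$ that satisfies some constraint, then add it to the description of $P$. No new coefficients arise, so the running time is evident. If every definable relation has a convex closure, then a generic point of the final polyhedron is a solution. If every definable relation contains the far ends of the lines it spans, then a distant generic point is a solution. Each claim has a proof of about a dozen lines. The classification then reduces to two questions about the definable sets that contain both $-1$ and $1$: is one of them bounded, and is one of them bounded away from $0$? After a normalisation of the language, two positive answers give NP-hardness, and each negative answer gives one of the two geometric properties. The resulting boundary is the same as in~\cite{JT}.

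Several ideas come from earlier work. From~\cite{JT} we take the strategy of studying definable unary relations, the idea of shrinking an outer bound one constraint at a time, the passage to cones, and the approximation of $\{1\}$ by intersecting two rescalings of a set. Our gadget is a variant of those in~\cite{BJO,JT}, and Lemma~\ref{lem:generic} is a linear version of a covering argument in~\cite[Section~3]{BJO}. The propagation rule is a form of constructive disjunction~\cite{HSD}, restricted to a fixed stock of inequalities as with template polyhedra~\cite{SSM}, and it resembles the algorithms for Horn disjunctive linear relations~\cite{JB,Kou}. Our contribution is the proof that this rule decides both tractable cases, and the shorter case analysis that this allows. No result of~\cite{BJO,Horn,JT} is used.

Section~\ref{sec:prel} fixes notation and lists the facts that we assume. Section~\ref{sec:tract} contains the algorithm and Section~\ref{sec:hard} the hardness reduction. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Section~\ref{sec:disc} translates our criterion into the terms of~\cite{JT}.

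\section{Preliminaries}\label{sec:prel}

\subsection{Constraint satisfaction problems}

A \emph{constraint language} $\Gamma$ is a finite set of relations. A \emph{constraint} is an atomic formula $R(x_{i_1},\dots,x_{i_k})$ with $R\in\Gamma$, or an equality between two variables.

\medskip
\begin{center}
\fbox{\parbox{0.9\textwidth}{
{\bf Problem:} CSP$(\Gamma)$

{\bf Input:} A non-empty conjunction $\Phi$ of constraints in variables $x_1,\dots,x_n$.

{\bf Output:} Whether $\Phi$ has a solution.}}
\end{center}
\medskip

We identify a constraint with the set of $n$-tuples that satisfy it. An instance that uses an empty relation can be rejected at once, so we assume that the members of $\Gamma$ are non-empty. The language is \emph{$0$-valid} if each of its relations contains the zero tuple. In that case every instance is satisfiable.

A relation is \emph{pp-definable} in $\Gamma$ if it is defined by a conjunction of constraints in which some variables may be existentially quantified. We write $\pp\Gamma$ for the set of these relations. For finite $\Gamma'\subseteq\pp\Gamma$, substituting the definitions reduces CSP$(\Gamma')$ to CSP$(\Gamma)$ in polynomial time~\cite{Jea}.

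\subsection{Semilinear relations}

A \emph{form} is a function $h(x)=c_0+c_1x_1+\dots+c_nx_n$ with rational coefficients. A \emph{system} is a finite conjunction of inequalities $h>0$ and $h\geq0$. Thus a semilinear relation is defined by a finite disjunction of systems. We assume three classical facts.

\begin{enumerate}[(F1)]
\item Projections of semilinear relations are semilinear, and a system with a real solution has a rational one. Both statements follow from Fourier--Motzkin elimination; see also~\cite{FR}.
\item The solvability of a system can be decided in polynomial time~\cite{Kha}. (To deal with strict inequalities, replace each $h>0$ by $h\geq\epsilon$ and maximise $\epsilon\leq1$.)
\item Not-All-Equal 3SAT is NP-hard~\cite{Sch}. This is the problem of assigning values in $\{-1,1\}$ to variables so that none of a given list of triples receives three equal values.
\end{enumerate}

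An instance of a semilinear CSP is satisfiable exactly when one can choose a system from the definition of each constraint so that the chosen systems have a common solution. By (F2), the problem is therefore in NP. By (F1), the answer is the same over $\R$ as over $\Q$. \emph{From now on, the domain is $\Q$, and $\Gamma$ is a semilinear constraint language containing $R_+$.} Lines, convexity, and the closure $\cl(S)$ of a set $S$ are all understood within $\Q^n$.

By (F1), all members of $\pp\Gamma$ are semilinear. Every homogeneous linear equation is pp-definable in $\Gamma$: clear denominators, use repeated addition, and express $x=0$ as $x+x=x$. If $\{1\}\in\pp\Gamma$, then every linear equation is pp-definable.

\begin{lemma}\label{lem:generic}
Let $F$ be a finite set of forms. Let $S\subseteq\Q^n$ be non-empty, and suppose that every line through two distinct points of $S$ contains infinitely many points of $S$. Then there is an $x\in S$ such that each form in $F$ that vanishes at $x$ vanishes on all of $S$.
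\end{lemma}

\begin{proof}
Choose $x\in S$ at which as few forms of $F$ as possible vanish. Suppose that one of them is non-zero at some $y\in S$. A form that does not vanish at both $x$ and $y$ has at most one zero on the line through them. Hence, at some point of $S$ on this line, only the forms that vanish at both $x$ and $y$ are zero. This contradicts the choice of $x$.
\end{proof}

\subsection{Unary semilinear relations}

A unary semilinear relation is a finite union of points and intervals. It therefore contains all or none of the sufficiently small positive numbers, and all or none of the sufficiently large ones. If $U,V\in\pp\Gamma$ are unary and $c\in\Q$, then $U\cap V$, $cU=\{cu\mid u\in U\}$, and $U-V=\{u-v\mid u\in U,\ v\in V\}$ belong to $\pp\Gamma$. We write $U/c$ for $c^{-1}U$.

A unary relation is \emph{balanced} if it contains both $-1$ and $1$, and it is \emph{bounded away from $0$} if it is disjoint from some interval $(-\epsilon,\epsilon)$ with $\epsilon>0$. The classification uses two properties of $\Gamma$.

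\begin{itemize}
\item[(B)] Some balanced relation in $\pp\Gamma$ is bounded.
\item[(G)] Some balanced relation in $\pp\Gamma$ is bounded away from $0$.
\end{itemize}

\section{Tractability}\label{sec:tract}

We first describe the algorithm and show that its negative answers are always correct. We then give two conditions under which its positive answers are correct too.

\subsection{Half-space propagation}

Fix a disjunction of systems for each relation in $\Gamma$ and for equality. Given an instance $\Phi$ in $n$ variables, let $H$ consist of the forms that occur in the resulting definitions of its constraints, the negatives of these forms, and the constant forms $1$ and $-1$. Say that two points \emph{have the same signs} if each form in $H$ has the same sign ($+$, $-$, or $0$) at both. Such points satisfy the same constraints of $\Phi$. For $K\subseteq H$, put
\[P_K=\{x\in\Q^n\mid h(x)\geq0\text{ for all }h\in K\}.\]

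\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{An instance $\Phi$ of CSP$(\Gamma)$}
$K:=\emptyset$\;
\While{\textup{there are $h\in H\setminus K$ and a constraint $C$ such that $h\geq0$ on $C\cap P_K$}}{
  $K:=K\cup\{h\}$\;
}
\lIf{$P_K=\emptyset$}{\Return ``no''}
\lIf{\textup{$\{1\}\notin\pp\Gamma$ and $h,-h\in K$ for some $h$ with $h(0)\neq0$}}{\Return ``no''}
\Return ``yes''\;
\caption{Half-space propagation}\label{alg}
\end{algorithm}

Since $\Gamma$ is fixed, the truth value of $\{1\}\notin\pp\Gamma$ is a constant built into the algorithm.

\begin{lemma}\label{lem:no}
Algorithm~\ref{alg} runs in polynomial time, and it answers ``yes'' on every satisfiable instance.
\end{lemma}

\begin{proof}
The size of $H$ is linear in the number of constraints, and the loop runs at most $|H|$ times. We have $h\geq0$ on $C\cap P_K$ exactly when each system in the definition of $C$ becomes unsolvable after adding $h<0$ and the inequalities of $P_K$. So (F2) gives the time bound.

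By induction, $P_K$ always contains every solution. Suppose that $\Phi$ is satisfiable. Then $P_K\neq\emptyset$. If $h,-h\in K$ and $h(0)\neq0$, then $h$ vanishes on every solution, so
\[\exists x\,.\,\Phi(x)\wedge y=1-h(x)/h(0)\]
defines $\{1\}$. The equation in this formula is homogeneous, so $\{1\}\in\pp\Gamma$. Thus neither test returns ``no''.
\end{proof}

\begin{lemma}\label{lem:yes}
If Algorithm~\ref{alg} answers ``yes'', then there are an affine subspace $A\subseteq\Q^n$ in $\pp\Gamma$ and a point $p\in A$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item Every $h\in H$ with $h(p)=0$ vanishes on $A$.
\item For every $h\in H$ with $h(p)<0$ and every constraint $C$, there is a $y\in C\cap A$ with $h(y)<0$. In particular, taking $h=-1$, the set $C\cap A$ is non-empty.
\end{enumerate}
\end{lemma}

\begin{proof}
The final set $P_K$ is non-empty and convex. By Lemma~\ref{lem:generic}, it has a point $p$ such that all forms in $H_0=\{h\in H\mid h(p)=0\}$ vanish on $P_K$. Let $A$ be the set of common zeros of $H_0$. Then (a) holds and $P_K\subseteq A$.

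Since the loop has stopped, $h,-h\in K$ for every $h\in H_0$. The last test did not reject, so either $\{1\}\in\pp\Gamma$ or all forms in $H_0$ are homogeneous. In both cases $A\in\pp\Gamma$. Finally, if $h(p)<0$, then $h\notin K$. Since the loop has stopped, $h$ takes a negative value on $C\cap P_K\subseteq C\cap A$ for every constraint $C$.
\end{proof}

\subsection{Convex closures}

\begin{theorem}\label{thm:convex}
If every relation in $\pp\Gamma$ has a convex closure, then Algorithm~\ref{alg} solves CSP$(\Gamma)$.
\end{theorem}

\begin{proof}
Suppose that the answer is ``yes'', and take $A$ and $p$ from Lemma~\ref{lem:yes}. We show that $p$ satisfies an arbitrary constraint $C$. Put $S=C\cap A\in\pp\Gamma$ and $N=\{h\in H\mid h(p)<0\}$. By (a), the signs of a point in $A$ are determined by the signs that it gives to the forms in $N$. Let $N(x)=\{h\in N\mid h(x)<0\}$, and choose $x\in S$ with $N(x)$ as large as possible. If $N(x)=N$, then $p$ and $x$ have the same signs, and so $p\in C$.

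Assume instead that $N(x)\neq N$. The forms in $N(x)$ are negative on the whole segment from $x$ to $p$, and each form in $N\setminus N(x)$ has exactly one zero on it. Let $z$ be the zero closest to $x$, say $g(z)=0$ with $g\in N\setminus N(x)$. Either $z=x$, or all points of the half-open segment $[x,z)$ have the same signs as $x$ and hence lie in $S$. In both cases $z\in\cl(S)$.

By (b), there is a $y\in S$ with $g(y)<0$. For small $\epsilon>0$, the point $z'=z+\epsilon(y-z)$ satisfies $N(z')\supseteq N(x)\cup\{g\}$, and so do all points near $z'$. By convexity $z'\in\cl(S)$, so one of these points lies in $S$. This contradicts the choice of $x$.
\end{proof}

\subsection{Expansive relations}

Call a relation $S$ \emph{expansive} if, for all $a,b\in S$, we have $a+t(b-a)\in S$ for every sufficiently large $t$.

\begin{theorem}\label{thm:expansive}
If every relation in $\pp\Gamma$ is expansive, then Algorithm~\ref{alg} solves CSP$(\Gamma)$.
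\end{theorem}

\begin{proof}
Suppose that the answer is ``yes'', and take $A$ and $p$ from Lemma~\ref{lem:yes}. Apply Lemma~\ref{lem:generic} to the linear space $A-p$ and the forms $h-h(0)$ with $h\in H$. This gives a vector $v\in A-p$ such that each $h\in H$ is either constant on $A$ or has non-zero slope in direction $v$. Consequently, for any $x\in A$, the points $x+tv$ and $p+tv$ have the same signs for all large $t$.

Let $C$ be a constraint and put $S=C\cap A\in\pp\Gamma$. Since $S$ is non-empty and expansive, Lemma~\ref{lem:generic} gives an $x\in S$ such that each $h\in H$ with $h(x)=0$ vanishes on $S$. Such an $h$ has $h(p)=0$, by (b) applied to $h$ and $-h$, so it vanishes on $A$ by (a). For small $\epsilon>0$, the point $x+\epsilon v$ therefore has the same signs as $x$ and lies in $S$. As $S$ is expansive, $x+tv\in S$ for all large $t$, and hence $p+tv\in C$ for all large $t$. The vector $v$ does not depend on $C$, so $p+tv$ is a solution when $t$ is large enough.
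\end{proof}

\section{NP-hardness}\label{sec:hard}

\begin{lemma}\label{lem:hard}
If $\Gamma$ satisfies (B) and (G), then CSP$(\Gamma)$ is NP-hard.
\end{lemma}

\begin{proof}
Let $B$ and $G$ witness the two properties. Replacing them by $B\cap-B$ and $G\cap-G$, we may assume that both are symmetric about $0$. Divide $B$ by an element close to its supremum, and divide $G$ by a positive element close to the infimum of its positive elements. By symmetry both sets remain balanced, and now
\[|x|<\tfrac32\ \text{ for all }x\in B,\qquad |x|>\tfrac12\ \text{ for all }x\in G.\]
Given an instance of Not-All-Equal 3SAT, impose $G(x)$ on each variable and $B(x+y+z)$ on each triple $(x,y,z)$. These two relations are pp-definable. A solution of the given instance satisfies the new one, because each of its triples has sum $\pm1$. Conversely, in a solution of the new instance, no triple consists of three numbers of the same sign, since their sum would have absolute value greater than $\frac32$. Taking signs gives a solution of the given instance, and (F3) applies.
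\end{proof}

\section{Semilinear expansions of $\{R_+\}$}\label{sec:main}

An \emph{anchor} is a non-empty unary relation that is both bounded and bounded away from $0$, such as $\{1\}$. We call $\Gamma$ \emph{anchored} if $\pp\Gamma$ contains an anchor. We first treat anchored languages and then reduce the remaining ones to them.

\subsection{The anchored case}

\begin{lemma}\label{lem:notB}
If $\Gamma$ is anchored and violates (B), then every relation in $\pp\Gamma$ is expansive.
\end{lemma}

\begin{proof}
Let $D\in\pp\Gamma$ be an anchor. If $D$ had distinct elements $d$ and $d'$, then $(D-D)/(d-d')$ would witness (B). So $D$ is a single non-zero point, and $\{1\}\in\pp\Gamma$.

Let $S\in\pp\Gamma$ and $a,b\in S$. Put $c=(a+b)/2$ and $w=(b-a)/2$. The relation $T=\{y\mid c+yw\in S\}$ is balanced and belongs to $\pp\Gamma$. The same holds for $T\cap-T$, which must then be unbounded. So $T$ contains arbitrarily large numbers, and hence all sufficiently large ones. Since $a+t(b-a)=c+(2t-1)w$, the lemma follows.
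\end{proof}

\begin{lemma}\label{lem:notG}
If $\Gamma$ is anchored and violates (G), then every relation in $\pp\Gamma$ has a convex closure.
\end{lemma}

\begin{proof}
Let $D\in\pp\Gamma$ be an anchor and let $0<\delta<\frac14$. Choose $u,v\in D$ with
\[(1-\delta)|u|<\inf_{d\in D}|d|\qquad\text{and}\qquad(1+\delta)|v|>\sup_{d\in D}|d|.\]
Then $E=(D/u)\cap(D/v)$ contains $1$, and $1-\delta<|t|<1+\delta$ for all $t\in E$. Suppose that $E$ has a negative element $e$, and put $k=(1+e)/2$, so that $|k|<\frac18$. The relation $E-kE$ contains $1-k=(1-e)/2$ and $e-k=-(1-e)/2$, and its elements have absolute value greater than $\frac34-\frac18\cdot\frac54>0$. Dividing it by $(1-e)/2$ gives a witness for (G), a contradiction. Hence $E\subseteq(1-\delta,1+\delta)$.

Let $S\in\pp\Gamma$ and $a,b\in S$. Put $c=(a+b)/2$ and $w=(b-a)/2$. The relation
\[T(y)\equiv\exists t,z\,.\,E(t)\wedge S(z)\wedge z=tc+yw\]
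is balanced because $1\in E$. It belongs to $\pp\Gamma$ because the equations are homogeneous in $t$, $y$, and $z$. Since (G) fails, $T$ has an element $y$ with $|y|<\delta$. The corresponding point $z\in S$ satisfies $\|z-c\|\leq\delta(\|c\|+\|w\|)$. As $\delta$ was arbitrary, $c\in\cl(S)$. By continuity, $\cl(S)$ contains the midpoint of any two of its points, and a closed set with this property is convex.
\end{proof}

\subsection{The unanchored case}

Following~\cite{JT}, put $\cone(R)=\{\lambda a\mid\lambda>0,\ a\in R\}$. This relation is semilinear by (F1). Indeed, $x\in\cone(R)$ means that $x/\lambda\in R$ for some $\lambda>0$, and $h(x/\lambda)$ has the same sign as $\lambda h(x/\lambda)$, which is linear in $(x,\lambda)$. Define
\[\Gamma^*=\begin{cases}\Gamma&\text{if $\Gamma$ is anchored,}\\ \{\cone(R)\mid R\in\Gamma\}\cup\{\{1\}\}&\text{otherwise.}\end{cases}\]
In both cases, $\Gamma^*$ is an anchored semilinear language containing $R_+=\cone(R_+)$.

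\begin{lemma}\label{lem:cone}
If $\Gamma$ is not $0$-valid, then CSP$(\Gamma)$ and CSP$(\Gamma^*)$ are polynomial-time equivalent.
\end{lemma}

\begin{proof}
We may assume that $\Gamma$ is not anchored. Let $\mathcal U$ be the set of unary relations in $\pp\Gamma$ that contain $1$. It is closed under intersection, and it contains $U_{R,a}=\{t\mid ta\in R\}$ whenever $a\in R\in\Gamma$. As $\Gamma$ is not $0$-valid, one of these relations omits $0$. Fix a $Z\in\mathcal U$ with $0\notin Z$, choosing one without negative elements if possible. We make two claims.

\smallskip
\noindent(i) \emph{Either every member of $\mathcal U$ contains all sufficiently small positive numbers, or every member contains all sufficiently large numbers.}

If not, intersect $Z$ with a counterexample to each alternative. This gives a $U\in\mathcal U$ whose non-negative elements lie in an interval $[\epsilon,M]$ with $\epsilon>0$. If $U$ has no negative element, then it is an anchor. If $b\in U$ is negative, then $U\cap(U/b)$ is an anchor: it contains $1$, and for each of its elements $x$, either $x$ or $bx$ lies in $[\epsilon,M]$. Both cases contradict our assumption.

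\smallskip
\noindent(ii) \emph{If $a\in R\in\Gamma$ and $z\in Z$, then $a/z\in\cone(R)$.}

This is clear for $z>0$. If $z<0$, then by the choice of $Z$, the relation $Z\cap U_{R,a}$ has a negative element $t$. Then $ta\in R$, and $a/z$ is a positive multiple of $ta$.

\smallskip
Given an instance $\Psi$ of CSP$(\Gamma^*)$, take a new variable $x_0$ and build $\Phi$ as follows. Replace each $\cone(R)$ by $R$, replace each constraint $\{1\}(x)$ by $x=x_0$, and add $Z(x_0)$. If $s$ solves $\Phi$, then $s/s(x_0)$ solves $\Psi$ by (ii). Conversely, let $s$ solve $\Psi$ and set $s(x_0)=1$. In a constraint with relation $\cone(R)$, the tuple assigned by $s$ is $\lambda a$ for some $\lambda>0$ and $a\in R$. So $ts$ satisfies the corresponding constraint of $\Phi$ if $t\lambda\in U_{R,a}$. It also satisfies all equalities, and it satisfies $Z(x_0)$ if $t\in Z$. By (i), these finitely many conditions hold for all small $t>0$ or for all large $t$. Hence $\Phi$ is satisfiable if and only if $\Psi$ is.

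Since $Z\in\pp\Gamma$, this reduces CSP$(\Gamma^*)$ to CSP$(\Gamma)$. For the other direction, start from an instance of CSP$(\Gamma)$ and obtain $\Psi$ by replacing each $R$ by $\cone(R)$. Then $\Phi$ is the original instance together with the isolated, satisfiable constraint $Z(x_0)$.
\end{proof}

Together with the remarks on $\R$ in Section~\ref{sec:prel}, the next theorem proves Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:class}
Let $\Gamma$ be a finite set of non-empty semilinear relations over $\Q$ with $R_+\in\Gamma$. The problem CSP$(\Gamma)$ is in P if
\begin{itemize}
\item $\Gamma$ is $0$-valid;
\item $\Gamma^*$ violates (B); or
\item $\Gamma^*$ violates (G).
\end{itemize}
In all other cases it is NP-complete.
\end{theorem}

\begin{proof}
The $0$-valid case is trivial. Otherwise, Lemma~\ref{lem:cone} lets us pass to the anchored language $\Gamma^*$. If it violates (B), apply Lemma~\ref{lem:notB} and Theorem~\ref{thm:expansive}. If it violates (G), apply Lemma~\ref{lem:notG} and Theorem~\ref{thm:convex}. If it satisfies both, then the problem is NP-hard by Lemma~\ref{lem:hard}, and we saw in Section~\ref{sec:prel} that it is in NP.
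\end{proof}

\section{Discussion}\label{sec:disc}

The classification in~\cite[Section~5]{JT} is phrased differently from Theorem~\ref{thm:class}. The following observations show that the two agree case by case.

First, the cases in~\cite{JT} are divided by two properties, (P$_0$) and (P$_\infty$). After rescaling, these are the negations of the two alternatives in claim (i) of Lemma~\ref{lem:cone}. An anchor, rescaled to contain $1$, witnesses both. By the claim, a language that is not $0$-valid is therefore anchored exactly when it has both properties.

Second, (B) holds exactly when $\pp\Gamma$ contains a bounded unary relation with at least two elements, called a \emph{bnu} in~\cite{JT}. One direction is trivial, and the other is the first step in the proof of Lemma~\ref{lem:notB}.

Third, an anchored language violates (G) exactly when all unary relations in $\pp\Gamma$ are essentially convex. A witness for (G) is not essentially convex. Conversely, if (G) fails, then Lemma~\ref{lem:notG} applies, and a finite union of points and intervals with a convex closure is essentially convex. When $\{1\}\in\Gamma$, the condition simply says that all members of $\Gamma$ are essentially convex. This is because essential convexity is preserved by pp-definitions, and the restriction of a relation to a line is then pp-definable as a unary relation.

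These observations also recover Theorem~\ref{thm:bjo}. If $R_+$, $\leq$, and $\{1\}$ belong to $\Gamma$, then $\Gamma$ is anchored and not $0$-valid, and $[-1,1]$ witnesses (B). So the complexity is decided by (G), that is, by essential convexity. We have not considered the further results of~\cite{JT} on optimisation and on integer solutions, which are not part of Theorem~\ref{thm:main}.

\begin{thebibliography}{99}

\bibitem{BJO}
M.~Bodirsky, P.~Jonsson, and T.~von Oertzen.
Essential convexity and complexity of semi-algebraic constraints.
\emph{Logical Methods in Computer Science}, 8(4:5):1--25, 2012.

\bibitem{Horn}
M.~Bodirsky, P.~Jonsson, and T.~von Oertzen.
Horn versus full first-order: complexity dichotomies in algebraic constraint satisfaction.
\emph{Journal of Logic and Computation}, 22(3):643--660, 2012.

\bibitem{BMMM}
M.~Bodirsky, B.~Martin, M.~Mamino, and A.~Mottet.
The complexity of disjunctive linear Diophantine constraints.
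In \emph{Proc.\ MFCS}, article 33, 2018.

\bibitem{FR}
J.~Ferrante and C.~Rackoff.
A decision procedure for the first order theory of real addition with order.
\emph{SIAM Journal on Computing}, 4(1):69--76, 1975.

\bibitem{Jea}
P.~Jeavons.
On the algebraic structure of combinatorial problems.
\emph{Theoretical Computer Science}, 200:185--204, 1998.

\bibitem{JB}
P.~Jonsson and C.~B\"ackstr\"om.
A unifying approach to temporal constraint reasoning.
\emph{Artificial Intelligence}, 102(1):143--155, 1998.

\bibitem{JT}
P.~Jonsson and J.~Thapper.
Constraint satisfaction and semilinear expansions of addition over the rationals and the reals.
\emph{Journal of Computer and System Sciences}, 82(5):912--928, 2016. arXiv:1506.00479.

\bibitem{JT2}
P.~Jonsson and J.~Thapper.
Tractability conditions for numeric CSPs.
\emph{Theoretical Computer Science}, 715:21--34, 2018.

\bibitem{Kha}
L.~G. Khachiyan.
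A polynomial algorithm in linear programming.
\emph{Soviet Mathematics Doklady}, 20:191--194, 1979.

\bibitem{Kou}
M.~Koubarakis.
Tractable disjunctions of linear constraints: basic results and applications to temporal reasoning.
\emph{Theoretical Computer Science}, 266:311--339, 2001.

\bibitem{SSM}
S.~Sankaranarayanan, H.~B. Sipma, and Z.~Manna.
Scalable analysis of linear systems using mathematical programming.
In \emph{Proc.\ VMCAI}, pages 25--41, 2005.

\bibitem{Sch}
T.~J. Schaefer.
The complexity of satisfiability problems.
In \emph{Proc.\ STOC}, pages 216--226, 1978.

\bibitem{HSD}
P.~Van Hentenryck, V.~Saraswat, and Y.~Deville.
Design, implementation, and evaluation of the constraint language cc(FD).
\emph{Journal of Logic Programming}, 37:139--164, 1998.

\end{thebibliography}

\end{document}
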